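# A short proof of the limit law for the minimum manipulating coalition size of positional voting rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pritchard and Wilson showed that, under Impartial Culture, the size of the smallest coalition able to manipulate a positional voting rule is, with high probability, within a constant of the value of a linear program in two variables. From this they obtained its limiting distribution. We give a short, self-contained proof of their theorem. The coalition is built directly from whole voters, by a greedy procedure that passes points from the winner to candidates with room for them. The argument also removes the factorial dependence of the constant on the number of candidates.

*Key words and phrases:* scoring rule, coalitional manipulation, Impartial Culture, greedy algorithm, linear programming, limit law.

*JEL Classification Numbers:* D71, D72.

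## 1. Introduction

By the Gibbard–Satterthwaite theorem [5, 12], a voting rule with three or more possible outcomes and no dictator cannot exclude strategic voting. Rules may still differ in how much effort a manipulation takes. One natural measure is the number of voters who must cooperate, and the usual benchmark for it is the Impartial Culture (IC) model, in which preference orders are independent and uniformly distributed.

Under IC, the mere existence of a manipulating coalition does little to separate the positional rules. Its probability tends to 1 for all of them except anti-plurality ([8]; see also [11]). Coalition sizes, studied by Pritchard and Slinko [10], are more informative. Pritchard and Wilson [11] found the limiting distribution of the minimum size for every positional rule and every number of candidates.

Later work has addressed neighbouring questions. Mossel, Procaccia and Rácz [9] and Xia [13] study the power of coalitions under much wider classes of rules, obtaining existence and smoothness of limits, and orders of magnitude, respectively. Diss and Tsvelikhovskiy [3] describe the manipulable profiles of a continuum of voters by linear inequalities; for coalitions of bounded size, their system keeps a variable for each eligible voter type. Guo, Hu and Zhang [7] use majorization to describe what a given coalition can achieve in a multiwinner election. We know of no second proof of the theorem of [11].

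This paper gives one, and assumes no result of [11]. Several ideas do come from that paper: the two inequalities (2) below and their dual, the recruitment of voters who rank the runner-up just above the winner, the exchanges with first and last place, and the use of extra voters to absorb a rounding error. The new ingredient is the construction in Theorem 4, which replaces a chain of reductions between linear programs. Its greedy step is in the spirit of list scheduling [6]. Greedy and scheduling methods were applied to manipulation in [15, 14], where the manipulators are added to the electorate rather than chosen from it.

Our notation follows [11]. There are $n$ voters and $m\ge3$ candidates. A voter's *type* is her preference order, and $N_t$ voters have type $t$. A ballot gives $w_i$ points to the candidate in place $i$, where $1=w_1\ge\cdots\ge w_m=0$. Anti-plurality is the case $w_{m-1}=1$. Put
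$$\bar w=\frac1m\sum_i w_i,\qquad \sigma_w^2=\frac1m\sum_i(w_i-\bar w)^2 .$$
The sincere score of candidate $\alpha$ is $|\alpha|$, and $S$ is the vector of these scores. However the voters vote, the mean score is $n\bar w$. Let $a$ be the sincere winner and $b$ the runner-up, with ties broken arbitrarily.

A coalition *manipulates* in favour of $\beta\ne a$ if all its members prefer $\beta$ to $a$ and, by changing their ballots, they can leave no candidate with a higher score than $\beta$. This is the notion formalized by the integer program (1) of [11]. Let $MCS$ be the least size of a manipulating coalition, or $\infty$ if there is none. We shall compare it with
$$Q=\sup\{\lambda(|a|-n\bar w)+\mu(n\bar w-|b|):(\lambda,\mu)\in M_w\},\tag{1}$$
where
$$M_w=\{(\lambda,\mu):0\le\lambda\le\mu,\ \ w_{i+1}\lambda+(1-w_i)\mu\le1\ \text{ for } i=1,\dots,m-1\}.$$

Section 2 records the facts needed about IC scores. Section 3 bounds $MCS$ in terms of $Q$, with no use of probability, and Section 4 deduces the main result, Theorem 6. Section 5 compares the two proofs and recovers the linear programming statements of [11]. Section 6 concludes.

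## 2. Scores in large IC electorates

Besides the law of large numbers and the multivariate central limit theorem, we use the mapping theorem [2, Section 2]: if $X_n\to X$ in distribution, and a measurable map $f$ into a metric space is almost surely continuous at $X$, then $f(X_n)\to f(X)$ in distribution.

Let $Z$ be a vector of $m$ independent standard normal variables, let $\bar Z$ be their average, and put
$$c_w=\sigma_w\sqrt{m/(m-1)},\qquad X=c_w(Z-\bar Z\mathbf 1).$$
Almost surely, the coordinates of $X$ are distinct and non-zero.

**Proposition 1.** *Under IC, $N_t/n\to1/m!$ in probability for each $t$, and*
$$(S-n\bar w\mathbf 1)/\sqrt n\ \xrightarrow{D}\ X .$$

*Remark.* It follows that the probability of a tie among the sincere scores tends to 0, so our convention for such ties is immaterial.

*Proof.* The first claim is the law of large numbers. Each voter contributes to $S$ a uniformly random permutation of $w$. Its coordinates have mean $\bar w$ and variance $\sigma_w^2$. They are exchangeable and have a constant sum, so their covariances are $-\sigma_w^2/(m-1)$. The centred normal vector $X$ has the same variances and covariances, and the central limit theorem applies. ∎

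## 3. Bounds on the minimum manipulating coalition size

Fix a profile. The argument has three steps.

- Any manipulating coalition satisfies two linear inequalities, and so has at least $Q$ members (Propositions 2 and 3).
- Any integer solution of these inequalities gives a coalition that brings $b$ within one point of the lead (Theorem 4).
- A bounded number of further voters closes the gap (Theorem 5).

For a vector $z=(z_1,\dots,z_{m-1})\ge0$, write
$$G(z)=\sum_i(1-w_i)z_i,\qquad H(z)=\sum_i w_{i+1}z_i .$$
Call $z$ *admissible* if
$$|b|+G(z)\ge|a|-H(z)\qquad\text{and}\qquad |b|+G(z)\ge n\bar w.\tag{2}$$
Increasing the entries of $z$ preserves admissibility.

**Proposition 2.** *$Q$ is the minimum of $\sum_i z_i$ over admissible $z$, with $\min\emptyset=\infty$. If finite, the minimum is attained by a vector with at most two non-zero entries.*

*Proof.* We use the duality and basic-solution theorems of linear programming [1]. For a matrix $A$ with $r$ rows and a vector $c\ge0$, they give
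$$\min\{c\cdot z:Az\ge d,\ z\ge0\}=\sup\{d\cdot y:A^{\mathsf T}y\le c,\ y\ge0\},$$
and a finite minimum is attained with at most $r$ non-zero entries. Take $c=\mathbf 1$, let $Az\ge d$ be the two inequalities (2), and write $y=(\lambda,\mu-\lambda)$. The right side is then (1). ∎

**Proposition 3.** $MCS\ge Q$.

*Proof.* Suppose a coalition manipulates in favour of $\beta$, and let $z_i$ of its members sincerely rank $\beta$ in place $i$. Such a member ranks $a$ in place $i+1$ or lower. She can therefore add at most $1-w_i$ to the score of $\beta$, and take at most $w_{i+1}$ from that of $a$. Since $|\beta|\le|b|$, candidate $\beta$ finishes with at most $|b|+G(z)$, while $a$ finishes with at least $|a|-H(z)$. The final score of $\beta$ is at least that of $a$, and at least the mean $n\bar w$. So $z$ is admissible, and the coalition has $\sum_i z_i\ge Q$ members. ∎

For the converse, let $T_i$ be the set of types with $b$ in place $i$ and $a$ in place $i+1$. A voter with type in $T_i$ can make two moves.

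- She *promotes* by exchanging $b$ with her first choice. This transfers $1-w_i$ points from that candidate to $b$.
- She *buries* by exchanging $a$ with her last choice. This transfers $w_{i+1}$ points from $a$ to that candidate.

Promoting does nothing if $i=1$, and burying does nothing if $i=m-1$. The two moves involve disjoint sets of places, so their effects add.

A *plan* is a finite list of members, each specified by a sincere type and a ballot. It acts on the scores by replacing each listed sincere vote with the listed ballot. We postpone the question of whether the electorate contains the required voters.

**Theorem 4.** *Let $z$ be an admissible integer vector, and put $L=|b|+G(z)$. There is a plan with $z_i$ members from $T_i$ for each $i$, all voting $b$ first, that gives $b$ the score $L$ and every other candidate less than $L+1$.*

*Proof.* Start with any $z_i$ members from each $T_i$, all promoting and none burying. Then $b$ has score $L$, and every candidate other than $a$ and $b$ has at most $|b|\le L$. Repeat the following step as long as $a$ has more than $L$.

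The mean score is $n\bar w\le L$, so some candidate $\delta$ has less than $L$, and $\delta$ is neither $a$ nor $b$. Also, some member from a $T_i$ with $i\le m-2$ is not yet burying, for otherwise $a$ would have $|a|-H(z)\le L$. Replace her by a member whose sincere type is the same except that $\delta$ is exchanged with the last choice. (The type is unchanged if $\delta$ is already last.) The new type is still in $T_i$. Let the new member both promote and bury.

Let $\gamma$ and $\gamma'$ be the sincere first choices of the old and new members, and let $e_\alpha$ be the unit vector of candidate $\alpha$. The step changes the score vector by
$$(1-w_i)(e_\gamma-e_{\gamma'})+w_{i+1}(e_\delta-e_a),$$
and $\gamma'=\gamma$ unless $\gamma=\delta$. Thus $b$ stays at $L$, and only $\delta$ can gain. It gains at most $1-w_i+w_{i+1}\le1$, so it stays below $L+1$.

Each step increases the number of burying members, so the process ends. At that point $a$ has at most $L$. ∎

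Define
$$K=\begin{cases}2+\lceil(1-w_{m-1})^{-1}\rceil,& w_{m-1}<1,\\[2pt] 0,& w_{m-1}=1.\end{cases}$$

**Theorem 5.** *If $Q=\infty$, or if $N_t\ge Q+K$ for every type $t$, then*
$$Q\le MCS\le Q+K.$$

*Proof.* By Proposition 3, we may assume that $Q<\infty$, and only the upper bound is needed. It suffices to find a plan with at most $Q+K$ members, all preferring $b$ to $a$, that leaves nobody above $b$. The hypothesis on $N_t$ then lets us fill the plan with distinct voters.

Suppose $w_{m-1}<1$. Round up the entries of the optimal vector in Proposition 2. This gives an admissible integer vector with sum at most $Q+2$, to which we apply Theorem 4. Now add $\lceil(1-w_{m-1})^{-1}\rceil$ members from $T_{m-1}$ who promote. They raise $b$ to at least $L+1$ and raise nobody else, so $b$ wins outright.

Suppose $w_{m-1}=1$. Then all scores are integers, $G=0$, and $H(z)=z_1+\cdots+z_{m-2}$. Since $Q<\infty$, the second inequality in (2) holds. The first shows that $z=(|a|-|b|,0,\dots,0)$ is optimal. Theorem 4 gives a plan with $Q$ members after which every score is an integer less than $L+1$, where $L=|b|$ is the score of $b$. So nobody is above $b$. ∎

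## 4. IC asymptotics of the minimum manipulating coalition size

Write $\rho_j(x)$ for the $j$th largest coordinate of $x\in\mathbf R^m$, and put
$$V_w=c_w\sup\{\lambda(\rho_1(Z)-\bar Z)+\mu(\bar Z-\rho_2(Z)):(\lambda,\mu)\in M_w\}.$$

**Theorem 6** (Pritchard and Wilson [11], with a smaller constant). *Fix $m\ge3$ and any positional rule $w$. Under IC, as $n\to\infty$:*

1. *$P(Q\le MCS\le Q+K)\to1$.*
2. *$MCS/\sqrt n\xrightarrow{D}V_w$ in $[0,\infty]$, and $P(MCS\le v\sqrt n)\to P(V_w\le v)$ for every real $v\ge0$.*
3. *$P(MCS=\infty)$ tends to $P(\rho_2(Z)<\bar Z)$ for anti-plurality, and to 0 for every other rule.*

*Remark.* The constant in [11] is $2m!/(1-w_{m-1})$ when $w_{m-1}<1$, whereas $K\le4/(1-w_{m-1})$. Both constants are 0 for anti-plurality.

*Proof.* Let
$$F(x)=\sup\{\lambda\rho_1(x)-\mu\rho_2(x):(\lambda,\mu)\in M_w\}.$$
Then $F$ is positively homogeneous, $Q=F(S-n\bar w\mathbf 1)$, and $V_w=F(X)$.

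If $w_{m-1}<1$, the constraint $(1-w_{m-1})\mu\le1$ makes $M_w$ bounded, so $F$ is finite and Lipschitz. For anti-plurality, $M_w=\{0\le\lambda\le1,\ \mu\ge\lambda\}$, so
$$F(x)=\begin{cases}\rho_1(x)-\rho_2(x),&\rho_2(x)\ge0,\\ \infty,&\rho_2(x)<0.\end{cases}\tag{3}$$
In both cases $F$ is almost surely continuous at $X$. There is also a constant $C$ such that $F(x)\le C\|x\|$ whenever $F(x)$ is finite.

(1) When $Q$ is finite, it is at most $C\|S-n\bar w\mathbf 1\|$. By Proposition 1, this bound divided by $n$ tends to 0 in probability, while $\min_tN_t/n\to1/m!$. So the hypothesis of Theorem 5 holds with probability tending to 1.

(2) Proposition 1 and the mapping theorem give $Q/\sqrt n\xrightarrow{D}V_w$. By part 1, $MCS/\sqrt n$ has the same limit. It remains to see that $V_w$ has no finite atom. Since $(1,1)\in M_w$, we have $V_w\ge\rho_1(X)-\rho_2(X)>0$ almost surely. A finite value of $V_w$ is attained at a vertex of $M_w$, so it is the value of one of finitely many linear forms in $Z$. Each such form equals a given $v>0$ with probability 0.

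(3) By part 1, we may replace $MCS$ by $Q$. If $w_{m-1}<1$, then $Q$ is always finite. Otherwise use (3), Proposition 1, and $P(\rho_2(X)=0)=0$. ∎

The formulas of [11] for the common rules follow quickly.

*Borda and $k$-approval rules.* Suppose that $w_{m-1}<1$ and that $w_i-w_{i+1}\ge w_{m-1}$ for all $i$. Then the point $\lambda=\mu=(1-w_{m-1})^{-1}$ lies in $M_w$. It is optimal whenever $\rho_1(x)\ge0$, because then $\lambda\rho_1(x)-\mu\rho_2(x)\le\mu(\rho_1(x)-\rho_2(x))$ throughout $M_w$. Hence
$$Q=\frac{|a|-|b|}{1-w_{m-1}},\qquad V_w=\frac{c_w}{1-w_{m-1}}\,(\rho_1(Z)-\rho_2(Z)).$$
The square of the last coefficient is $m(m+1)/(12(m-2)^2)$ for Borda's rule. For $k$-approval with $1\le k\le m-2$, it is $k(m-k)/(m(m-1))$.

*Anti-plurality rule.* Here $c_w=m^{-1/2}$. By (3), $V_w=m^{-1/2}(\rho_1(Z)-\rho_2(Z))$ if $\rho_2(Z)\ge\bar Z$, and $V_w=\infty$ otherwise.

## 5. Comparison with the original proof

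The proof in [11] relaxes an integer program in stages and then solves the relaxed program explicitly. The table shows what takes the place of each stage. The numbering on the left is that of the February 2007 arXiv version.

| In [11] | Here |
|---|---|
| Removing the bounds on available voters, by a projection and continuity argument (Proposition 4) | The plan has $O(\sqrt n)$ members, and each type has about $n/m!$ voters |
| Rounding variables indexed by voter types, with total unimodularity for anti-plurality (Proposition 5) | Rounding up two numbers, or none for anti-plurality |
| Reducing to the runner-up, then to adjacent types, then to two inequalities (Propositions 7 and 8, Corollary 10) | The count in Proposition 3 |
| Constructing a fractional coalition from four families of ballots, with parameters determined afterwards (Theorem 9) | The greedy step in Theorem 4 |

Fractional coalitions were not needed above, but the exact results about them in [11] also follow. A *fractional coalition* for $\beta$ consists of weights $x_t\ge0$ on the types that prefer $\beta$ to $a$, and weights $y_t\ge0$ on the ballots that rank $\beta$ first, with $\sum x_t=\sum y_t$. This common sum is its size. It is *successful* if removing the votes $x$ and adding the votes $y$ leaves nobody above $\beta$.

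**Corollary 7** ([11, Theorems 9 and 11]). *For every admissible real vector $z$, there is a successful fractional coalition for $b$, with $x$ supported on $\bigcup_iT_i$ and $\sum_{t\in T_i}x_t=z_i$ for each $i$. The least size of a successful fractional coalition is $Q$, whether or not one requires $\beta=b$ and $x$ supported on $\bigcup_iT_i$.*

*Proof.* For a positive integer $h$, the vector $(\lceil hz_i\rceil)_i$ is admissible for the profile made of $h$ copies of the given one. Apply Theorem 4 there, and give each member of the plan weight $1/h$. In the original profile, this fractional coalition leaves nobody more than $1/h$ above $b$, and its weight on $T_i$ is $\lceil hz_i\rceil/h$. These coalitions form a bounded sequence, and any limit point as $h\to\infty$ proves the first claim.

The proof of Proposition 3 applies to fractional coalitions, with $z_i$ the total weight of the types ranking $\beta$ in place $i$. Together with Proposition 2, this gives the second claim. ∎

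## 6. Conclusions

The two inequalities behind the limit law say that the challenger must reach both the winner and the mean score. They suffice, up to a bounded number of voters, because a candidate above a level that is at least the mean forces another candidate below that level. The winner's surplus therefore always has somewhere to go, and the coalition can be assembled one voter at a time.

Theorem 5 concerns a single profile, and IC enters only through Proposition 1. When the scores differ by amounts of order $n$, as under Impartial Anonymous Culture, the lower bound remains valid but voters of the required types may run out. It would be interesting to know whether a similarly short construction can take those shortages into account.
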